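\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sR}{\mathsf R}
\newcommand{\sD}{\mathsf D}
\newcommand{\bg}{\mathbf g}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
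\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Radial Parts and Cherednik Algebras for Two Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C67, 33C80, 43A90, 16S32, 81T40}
\keywords{matrix-spherical function, Matsuki decomposition, radial part, Lax operator, Calogero--Sutherland model, trigonometric Cherednik algebra, conformal defects}

\begin{abstract}
We compute the radial parts of invariant differential operators acting on matrix-spherical functions for a real reductive group $G$ and two symmetric subgroups $H,L$. The subgroups need not be compact and their involutions need not commute. The formulae hold in every order and on every Cartan subset of Matsuki's decomposition. This extends the theorem of Schl\"osser and Isachenkov on the quadratic Casimir element for $H=L$ and removes its hypothesis on the Cartan subset, which we show to fail on an open subset of $SL(3,\RR)$. For semisimple $G$ we prove that the quadratic Casimir element always reduces to a spin Calogero--Sutherland Hamiltonian. Whenever the reduction is scalar, the higher Casimir elements become Heckman--Opdam operators, and the radial parts of all algebraic invariant differential operators form exactly the spherical subalgebra of a trigonometric Cherednik algebra. As an application, we treat two conformal defects of arbitrary dimensions in arbitrary signature.
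\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a Lie group $G$, two subgroups $H,L$ and a finite-dimensional $(H,L)$-bimodule $W$, a matrix-spherical function is a smooth map $f\colon G\to W$ with
\[
 \forall g\in G,\ h\in H,\ l\in L:\quad f(hgl)=h\cdot f(g)\cdot l.
\]
When $G$ is reductive and $H=L$ is maximal compact, such a function is determined by its values on one Abelian subgroup. Invariant differential operators then act on those values through their \emph{radial parts}. This theory goes back to Harish-Chandra and is developed in \cite{CM}. For trivial $W$ it is the origin of the hypergeometric systems of Heckman and Opdam \cite{HS}.

For general symmetric subgroups, Matsuki \cite{matsuki} showed that the Abelian subgroup has to be replaced by finitely many \emph{Cartan subsets} $\exp(\fc)t$. Schl\"osser and Isachenkov \cite{SI} constructed radial parts on these sets and computed that of the quadratic Casimir element \cite[Theorem~4.22]{SI}. Their aim was a rigorous account of the relation between conformal blocks and Calogero--Sutherland models found in \cite{IS} (see also \cite{BS}). They assume that $H=L$ and that $\Ad(t)$ acts on the root spaces in a special way, a condition which they verify case by case in their examples. Higher Casimir elements and pairs of different involutions are listed there as further problems.

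We first solve these problems without any condition on the Cartan subset. Theorem~\ref{thm:all} gives the radial part of every element of $U(\fg)$ for any two involutions. Theorem~\ref{thm:lax} writes the higher Casimir operators as traces of powers of one explicit first-order operator, and Theorem~\ref{thm:casimir} is the quadratic case. The condition of \cite{SI} is a real restriction: Example~\ref{ex:sl3} shows that it excludes an open subset of $SL(3,\RR)$.

We then determine what these operators are, for semisimple $G$. All Cartan subsets give the same operators up to a complex change of variables (Proposition~\ref{prop:independent}), and the quadratic Casimir element is always a spin Calogero--Sutherland Hamiltonian (Theorem~\ref{thm:spin}). Suppose that the reduction is scalar, meaning that the vectors of $W$ fixed by the generic stabiliser form a line. Then the Casimir equations of all orders are Heckman--Opdam equations (Theorem~\ref{thm:HO}). Our final result, Theorem~\ref{thm:cherednik}, describes the radial parts of \emph{all} algebraic invariant differential operators in this case: they form the spherical subalgebra of a trigonometric Cherednik algebra, with explicit parameters.

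Several special cases and relatives of these statements are known. Hoogenboom \cite{hoogenboom} treated scalar functions for commuting involutions of a compact group, and the root data of non-commuting involutions of compact groups are studied in \cite{matsuki2,ohno}. Individual scalar reductions were identified with Calogero--Sutherland models in \cite{EFK,oblomkov,OS}. Feh\'er and Pusztai \cite{FP} reduced the Laplacian under polar actions of compact groups. They pointed out that a scalar reduction by symmetric subgroups may give a Sutherland operator, and confirmed this for three families. Theorem~\ref{thm:HO} shows that it always does for connected symmetric subgroups of a semisimple group. Theorem~\ref{thm:cherednik} belongs to a line of results on the image of radial part maps \cite{wallach,LS,EG}. The closest is the theorem of Bellamy, Levasseur, Nevins and Stafford \cite{BLNS} that for the \emph{linear} isotropy representation of a symmetric pair the image is a spherical \emph{rational} Cherednik algebra. We are not aware of an earlier version for the double cosets $H\backslash G/L$ in general.

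We also borrow some methods. The calculation behind Theorem~\ref{thm:casimir} is the classical one, arranged as in \cite{SI}. Factorising Casimir elements through first-order operators on a larger bimodule is the device behind the boundary KZB operators of Reshetikhin and Stokman \cite{RS}. As in the linear case, invariant symbols come from a restriction theorem of Tevelev \cite{tevelev}; a smooth analogue of our Proposition~\ref{prop:symbols} for compact groups is due to Mendes \cite{mendes}. Controlling poles by iterated commutators with the Hamiltonian is in the spirit of \cite{BEG}.

The paper is organised as follows. Sections~\ref{sec:msf} and~\ref{sec:matsuki} set up spherical functions and Cartan subsets for two involutions. Section~\ref{sec:radial} contains the formulae for radial parts. Section~\ref{sec:cs} identifies them with Calogero--Sutherland operators, and Section~\ref{sec:algebra} determines the algebra they form. Section~\ref{sec:defects} treats conformal defects, and we end with what remains open.

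Regarding notation, enveloping and symmetric algebras are taken over $\CC$. A superscript $\pm\sigma$ denotes an eigenspace of $\sigma$. Forms such as $\langle\cdot,\cdot\rangle$ and $|\cdot|^2$ are extended complex bilinearly.

\section{Matrix-Spherical Functions for Two Subgroups}\label{sec:msf}

Let $H,L\le G$ be Lie groups with Lie algebras $\fh,\fl\le\fg$, and let $W$ be a finite-dimensional complex $(H,L)$-bimodule. We write $\ell(P)w=P\cdot w$ for $P\in\fh$ and $r(Q)w=w\cdot Q$ for $Q\in\fl$. The operators $\ell(P)$ and $r(Q)$ commute. The formulae
\[
 (f\cdot Y)(g)=\frac{d}{ds}f(\exp(sY)g)\Big|_{s=0},\qquad
 (Y\cdot f)(g)=\frac{d}{ds}f(g\exp(sY))\Big|_{s=0}
\]
define commuting right and left actions of $U(\fg)$ on functions.

\begin{definition}
A smooth $W$-valued function $f$ on an open subset of $G$ is \emph{locally spherical} if $f\cdot P=\ell(P)f$ and $Q\cdot f=r(Q)f$ for all $P\in\fh$ and $Q\in\fl$.
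\end{definition}

Matrix-spherical functions are locally spherical. The local notion only involves the actions of the Lie algebras on $W$.

\begin{lemma}\label{lem:pull}
For $f$ locally spherical, $p\in U(\fg)$, $P\in\fh$ and $Q\in\fl$ we have
\[
 f\cdot pP=\ell(P)(f\cdot p)-f\cdot[P,p],\qquad
 \big(f\cdot p\,\Ad(g)(Q)\big)(g)=r(Q)(f\cdot p)(g).
\]
\end{lemma}
\begin{proof}
The first identity follows from $pP=Pp-[P,p]$. The left side of the second is $(Q\cdot(f\cdot p))(g)$, and the two actions commute.
\end{proof}

\section{Matsuki's Decomposition for Two Involutions}\label{sec:matsuki}

Let $(G,K,\theta,B)$ be a reductive Lie group in the sense of \cite[Section~VII.2]{knapp}, with Cartan decomposition $\fg=\mathfrak k\oplus\mathfrak p$. Let $\sigma,\tau$ be involutions of $G$ whose derivatives commute with $\theta$ and preserve $B$. Let $H,L$ be open subgroups of $G^\sigma,G^\tau$. For $g\in G$ put
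\[
 \tau_g=\Ad(g)\tau\Ad(g)^{-1},\quad u_g=\tau_g\sigma,\quad
 \fl_g=\Ad(g)\fl,\quad \fs_g=\fg^{-\sigma}\cap\fg^{-\tau_g}.
\]
The involutions $\sigma$ and $\tau_g$ agree precisely on the fixed space of $u_g$. Hence, for $h\in H$ and $l\in L$,
\begin{equation}\label{eq:fixed}
 \fg^{u_g}=(\fh\cap\fl_g)\oplus\fs_g,\qquad \fs_g=(\fh+\fl_g)^\perp,\qquad
 u_{hgl}=\Ad(h)u_g\Ad(h)^{-1}.
\end{equation}

\begin{definition}
A \emph{Cartan subset} is a set $C=\exp(\fc)t$, where $t\in K$ and $\fc$ is a $\theta$-stable maximal commutative subspace of $\fs_t$.
\end{definition}

The standard Cartan subsets of \cite{matsuki,SI} are of this form.

\begin{theorem}[{\cite[Theorem~3]{matsuki}}]
If $G=HG_0L$, there are finitely many standard Cartan subsets $C_i$ such that $\bigcup_iHC_iL$ is dense in $G$.
\end{theorem}

A matrix-spherical function is therefore determined by its restrictions to the $C_i$. From now on we fix an arbitrary Cartan subset $C=\exp(\fc)t$. Functions on $C$ are regarded as functions of $X\in\fc$ through $x=\exp(X)t$.

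\section{Radial Parts}\label{sec:radial}

\subsection{Affine Root Space Decomposition}

The automorphism $\Ad(t)$ need not preserve $\fc$, so we work with $u_t$ instead, which fixes $\fc$ pointwise. It is orthogonal for the inner product $-B(\cdot,\theta\,\cdot)$, and $\ad\fc$ consists of normal operators because $\fc$ is commutative and $\theta$-stable. So $u_t$ and $\ad\fc$ can be diagonalised simultaneously. Moreover $u_x=e^{2\ad X}u_t$. We identify $\fc_\CC$ with its dual by means of $B=\langle\cdot,\cdot\rangle$.

\begin{definition}
For an affine function $a=\alpha+a(0)$ on $\fc_\CC$ with linear part $\alpha$, let
\[
 \fg_a=\{E\in\fg_\CC\mid u_tE=e^{2a(0)}E,\ \forall\xi\in\fc:\ [\xi,E]=\alpha(\xi)E\},\qquad n_a=\dim\fg_a.
\]
The set of \emph{affine roots} is $\Phi=\{a\mid n_a>0\}\setminus\pi i\ZZ$. A \emph{wall} is the zero set of a non-constant affine root. The point $x=\exp(X)t$ is \emph{regular} if $X$ lies on no wall.
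\end{definition}

Thus $u_x$ acts on $\fg_a$ by $e^{2a(X)}$. The space $\fg_a$ only depends on $a$ modulo $\pi i\ZZ$, and the quotient $\Phi/\pi i$ is finite. Constant affine roots can occur. The letter $\alpha$ always denotes the linear part of $a$. Let $\fm$ be the centraliser of $\fc$ in $\fh\cap\fl_t$, and put $B_\sigma=-B(\cdot,\sigma\,\cdot)$.

\begin{proposition}\label{prop:roots}
Let $a\in\Phi$ and $E\in\fg_a$.
\begin{enumerate}
\item We have $\fg_\CC=\fc_\CC\oplus\fm_\CC\oplus\bigoplus_{b\in\Phi/\pi i}\fg_b$.
\item We have $\sigma\fg_a=\fg_{-a}$, the form $B_\sigma$ is non-degenerate on $\fg_a$, and $[E,\sigma E]=-B_\sigma(E,E)\alpha$.
\item The elements
\[
 P(E)=E+\sigma E,\qquad Q_a(E)=\Ad(t)^{-1}\big(e^{a(0)}E+e^{-a(0)}\sigma E\big)
\]
lie in $\fh_\CC$ and $\fl_\CC$ respectively. For regular $x$, with $a=a(X)$,
\begin{equation}\label{eq:solve}
 E=\frac{\Ad(x)Q_a(E)-e^{-a}P(E)}{2\sinh a},\qquad
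 \sigma E=\frac{e^{a}P(E)-\Ad(x)Q_a(E)}{2\sinh a}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The remaining joint eigenspace is the centraliser of $\fc$ in $\fg_\CC^{u_t}$. By \eqref{eq:fixed} and the maximality of $\fc$ it equals $\fm_\CC\oplus\fc_\CC$.

(2) The involution $\sigma$ negates $\fc$ and conjugates $u_t$ to its inverse, so it maps $\fg_a$ to $\fg_{-a}$. By invariance of $B$, the latter space is dual to $\fg_a$. The bracket $[E,\sigma E]$ lies in $\fm_\CC\oplus\fc_\CC$ and is negated by $\sigma$, so it lies in $\fc_\CC$. Finally $B(\xi,[E,\sigma E])=\alpha(\xi)B(E,\sigma E)$ for $\xi\in\fc$.

(3) Since $\tau_tE=u_t\sigma E=e^{-2a(0)}\sigma E$, we have $\Ad(t)Q_a(E)=e^{a(0)}(E+\tau_tE)$, which is fixed by $\tau_t$. Moreover $\Ad(x)Q_a(E)=e^aE+e^{-a}\sigma E$. Solving this equation and $P(E)=E+\sigma E$ gives \eqref{eq:solve}.
\end{proof}

\subsection{Radial Parts of Arbitrary Order}

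Let $W^\fm$ be the space of $w\in W$ with $\ell(M)w=r(\Ad(t)^{-1}M)w$ for all $M\in\fm$.

\begin{lemma}\label{lem:germs}
At a regular point $x$, restriction to $C$ is a bijection from the germs of locally spherical functions to the germs of smooth $W^\fm$-valued functions on $C$.
\end{lemma}
\begin{proof}
By \eqref{eq:fixed} we have $\fs_x=\fc$, $\fh\cap\fl_x=\fm$ and $\fg=\fc\oplus(\fh+\fl_x)$. Hence $(h,X',l)\mapsto h\exp(X')tl$ is a submersion at $(1,X,1)$. Its nearby fibres are the local orbits of $(h,X',l)\mapsto(hm,X',t^{-1}m^{-1}tl)$ with $m\in\exp\fm$. A locally spherical function with restriction $\varphi$ must pull back to $h\cdot\varphi(X')\cdot l$. This expression is constant along the fibres exactly when $\varphi$ takes values in $W^\fm$.
\end{proof}

Consequently, for $p\in U(\fg)$ there is at most one differential operator $\Rad(p)$ on the regular part of $C$, from $W^\fm$-valued to $W$-valued functions, such that
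\[
 (f\cdot p)|_C=\Rad(p)(f|_C)
\]
for all locally spherical $f$. We call it the \emph{radial part} of $p$. The left action needs no separate treatment, because $(p\cdot f)(x)=(f\cdot\Ad(x)p)(x)$.

\begin{definition}
Define operators $\sD^W_Y$ on $W$-valued functions, linear in $Y\in\fg_\CC$, by
\[
 \sD^W_\xi=\partial_\xi,\qquad \sD^W_M=\ell(M),\qquad
 \sD^W_E=\frac{r(Q_a(E))-e^{-a}\ell(P(E))}{2\sinh a}
\]
for $\xi\in\fc_\CC$, $M\in\fm_\CC$ and $E\in\fg_a$. The last expression is unchanged under $a\mapsto a+\pi i$.

Let $W^{(j)}$ be the space of $j$-linear maps $F\colon\fg_\CC^j\to W$. We let $\fl$ act on the values of $F$, and $\fh$ by
\[
 (\ell(P)F)(Y_1,\dots,Y_j)=\ell(P)\big(F(Y_1,\dots,Y_j)\big)-\sum_{i=1}^j F(Y_1,\dots,[P,Y_i],\dots,Y_j).
\]
The operator $\sD_j$ maps $W^{(j-1)}$-valued functions to $W^{(j)}$-valued ones by
\[
 (\sD_jF)(Y_1,\dots,Y_j)=\big(\sD^{W^{(j-1)}}_{Y_j}F\big)(Y_1,\dots,Y_{j-1}).
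\]
\end{definition}

\begin{theorem}\label{thm:all}
On every Cartan subset, and for all $Y_1,\dots,Y_n\in\fg_\CC$,
\[
 \Rad(Y_1\cdots Y_n)\varphi=(\sD_n\cdots\sD_1\varphi)(Y_1,\dots,Y_n).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:solve} and Lemma~\ref{lem:pull} with $p=1$, we have $(f\cdot Y)|_C=\sD^W_Y(f|_C)$ for every bimodule $W$ and every locally spherical $f$. Define $f_j(Y_1,\dots,Y_j)=f\cdot Y_1\cdots Y_j$. Lemma~\ref{lem:pull} says that $f_j$ is locally spherical for $W^{(j)}$. Applying the first-order case to $f_{j-1}$ gives $f_j|_C=\sD_j(f_{j-1}|_C)$.
\end{proof}

We say that an operator has \emph{weight at most $n$} if its order is at most $n$ and the coefficient of each derivative of order $j$ has a pole of order at most $n-j$ along each wall. By the Leibniz rule, these bounds add under composition. Each $\sD_j$ has weight at most $1$, which gives the following.

\begin{corollary}\label{cor:weight}
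The operator $\Rad(Y_1\cdots Y_n)$ has weight at most $n$. Its symbol of order $n$ is the product of the orthogonal projections of the $Y_j$ to $\fc_\CC$.
\end{corollary}

\subsection{Higher Casimir Elements}

Let $(Y_j)$ and $(Y^j)$ be $B$-dual bases of $\fg_\CC$. For a finite-dimensional $\fg$-module $V$, consider the central elements
\[
 z_{V,n}=\sum_{j_1,\dots,j_n}\tr_V(Y^{j_1}\cdots Y^{j_n})\,Y_{j_1}\cdots Y_{j_n}.
\]
For semisimple $\fg$ they span $Z(U(\fg))$, because their symbols $Y\mapsto\tr_VY^n$ span the invariant polynomials \cite[Theorem~7.3.5]{dixmier}.

Choose $B$-orthonormal bases $(\xi_j)$ of $\fc_\CC$ and $(M_j)$ of $\fm_\CC$, and $B_\sigma$-orthonormal bases $(E_{a,i})$ of the $\fg_a$. Write $P_{a,i}=P(E_{a,i})$ and $Q_{a,i}=Q_a(E_{a,i})$. On $\End(V)\otimes W$ put $\hat\ell(P)F=\ell(P)F+[P,F]$, where the commutator is taken in $\End(V)$.

\begin{theorem}\label{thm:lax}
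Define the Lax operator on $\End(V)\otimes W$-valued functions by
\[
 \mathsf L_VF=\sum_j(\partial_{\xi_j}F)\,\xi_j+\sum_j(\hat\ell(M_j)F)\,M_j
 -\sum_{a\in\Phi/\pi i}\sum_{i=1}^{n_a}\frac{\big(r(Q_{a,i})-e^{-a}\hat\ell(P_{a,i})\big)F}{2\sinh a}\,\sigma(E_{a,i}),
\]
where the factors on the right are multiplied in $\End(V)$. Then
\[
 \Rad(z_{V,n})\varphi=\tr_V\mathsf L_V^n(1_V\otimes\varphi).
\]
\end{theorem}
\begin{proof}
For locally spherical $f$ put $F_n=\sum Y^{j_1}\cdots Y^{j_n}\otimes f\cdot Y_{j_1}\cdots Y_{j_n}$. Lemma~\ref{lem:pull} and the invariance of $\sum_jY^j\otimes Y_j$ show that $F_n$ is locally spherical for the actions $\hat\ell$ and $r$. We have $F_{n+1}=\sum_j(F_n\cdot Y_j)Y^j$, and the basis dual to $(E_{a,i})$ is $(-\sigma E_{a,i})$. So the first-order case of Theorem~\ref{thm:all} gives $F_{n+1}|_C=\mathsf L_V(F_n|_C)$. Finally $\tr_VF_n=f\cdot z_{V,n}$.
\end{proof}

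\subsection{The Quadratic Casimir Element}

Put $\Omega=\sum_jY^jY_j$, $\Omega_\fm=\sum_jM_j^2$ and $\Delta=\sum_j\partial_{\xi_j}^2$. For $a\in\Phi$ let
\[
 S_a=\sum_{i=1}^{n_a}\big(\ell(P_{a,i})-r(Q_{a,i})\big)^2.
\]
This operator is independent of the choice of basis, so it commutes with $\fm$ and preserves $W^\fm$. It only depends on $a$ modulo $2\pi i\ZZ$.

\begin{theorem}\label{thm:casimir}
On every Cartan subset we have
\[
 \Rad(\Omega)=\Delta+\ell(\Omega_\fm)+\sum_{a\in\Phi/\pi i}\frac{n_a}{2}\coth(a)\,\partial_\alpha
 +\sum_{a\in\Phi/2\pi i}\frac{S_a}{16\sinh^2(a/2)}.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:roots},
\[
 \Omega=\sum_j\xi_j^2+\Omega_\fm-\frac12\sum_{a\in\Phi/\pi i}\sum_i\{E_{a,i},\sigma E_{a,i}\}.
\]
Fix $E=E_{a,i}$, drop the indices, and put $Q_x=\Ad(x)Q$. Then $[P,Q_x]=-2\sinh(a)[E,\sigma E]=2\sinh(a)\,\alpha$. Together with \eqref{eq:solve} this gives
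\[
 -\frac12\{E,\sigma E\}=\frac{P^2+Q_x^2-2\cosh(a)PQ_x}{4\sinh^2a}+\frac12\coth(a)\,\alpha.
\]
By Lemma~\ref{lem:pull}, the first term acts at $x$ as
\[
 \frac{\ell(P)^2+r(Q)^2-2\cosh(a)\ell(P)r(Q)}{4\sinh^2a}
 =\frac{(\ell(P)-r(Q))^2}{16\sinh^2(a/2)}-\frac{(\ell(P)+r(Q))^2}{16\cosh^2(a/2)}.
\]
Replacing $a$ by $a+\pi i$ changes the sign of $Q$ and turns $\sinh^2(a/2)$ into $-\cosh^2(a/2)$. So the two fractions on the right are the contributions of $a$ and $a+\pi i$.
\end{proof}

\begin{remark}
In \cite[Section~4.2]{SI} one has $\sigma=\tau$ and $u_t=\Ad(t)^2$. It is assumed there that $\Ad(t)$ preserves $\fc$ and acts on the root space of $\alpha$ as $\epsilon_\alpha\phi$, with scalars $\epsilon_\alpha$ and one $B$-orthogonal involution $\phi$ commuting with $\sigma$. In that case we can take $e^{a(0)}=\epsilon_\alpha$ and obtain $Q_a(E)=\phi(P(E))$. Theorem~\ref{thm:casimir} then becomes \cite[Theorem~4.22]{SI}.
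\end{remark}

\begin{example}\label{ex:sl3}
Let $G=SL(3,\RR)$, let $\sigma=\tau$ be conjugation by $\diag(-1,1,1)$, and let $H=L=G^\sigma$. Put $t_\varphi=\exp(\varphi(e_{12}-e_{21}))$. The standard Cartan subsets are of three kinds:
\begin{enumerate}
\item the torus of all $t_\varphi$;
\item the sets $\exp(\fc)t_\varphi$ with $\varphi\in\pi\ZZ$ and $\fc$ a line in $\mathfrak p^{-\sigma}$;
\item the sets $\{\exp(y(e_{12}+e_{21}))t_\varphi\mid y\in\RR\}$ with $\varphi\in\frac\pi2+\pi\ZZ$.
\end{enumerate}
The $H\times H$-invariant function $g_{11}(g^{-1})_{11}$ is non-negative on the first two kinds and equals $-\sinh^2y$ on the third. So the open set where it is negative can only be reached from the third kind.

There $\Ad(t)$ sends the root $y$ to $-y$. The assumption of \cite{SI} would make $\Ad(t)^2$ act on the root space of $y$ by $\epsilon_y\epsilon_{-y}$, and this product is $1$ because $\Ad(t)$ and $\phi$ preserve $B$. But $t^2=\diag(-1,-1,1)$ acts on that space by $-1$. Hence the assumption fails.

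Theorem~\ref{thm:casimir} applies, with affine roots $\pm y+\frac{\pi i}2$ of multiplicity $2$ and $\pm2y$ of multiplicity $1$. For $B=\frac12\tr$ and trivial $W$ it gives $\partial_y^2+2(\tanh y+\coth2y)\partial_y$.
\end{example}

\section{Calogero--Sutherland Operators}\label{sec:cs}

From now on $\fg$ is semisimple.

\subsection{Complexification}

Let $G_\CC$ be a connected complex group with Lie algebra $\fg_\CC$ to which $\sigma$ and $\tau$ lift, for instance the simply connected one. Since $\Ad(G)$ consists of inner automorphisms of $\fg_\CC$, some element of $G_\CC$ induces $\Ad(t)$. We denote it by $t$ again and put $A=\exp(\fc_\CC)t$.

The set $A$ is a coset of an algebraic torus. Indeed, the Zariski closure of $\exp\fc_\CC$ is a torus inverted by $\sigma$ and $\tau_t$, so its Lie algebra is $\fc_\CC$ by maximality. Section~\ref{sec:radial} applies verbatim to holomorphic functions on $G_\CC$. It yields the same formulae, now read as algebraic operators on the regular part $A_\reg$, or as meromorphic operators on $\fc_\CC$. In this and the next section, $\fh,\fl_g,\fs_g$ denote the complex spaces.

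Let $H_\CC,L_\CC$ be the connected subgroups with Lie algebras $\fh,\fl$. Let $\cG$ be a connected covering group of $H_\CC\times L_\CC$ to which the representation $(P,Q)\mapsto\ell(P)-r(Q)$ integrates. An element $\bg\in\cG$ lying over $(h,l)$ acts on $G_\CC$ by $g\mapsto hgl^{-1}$. We write $N_A$ and $Z_A$ for the setwise and pointwise stabilisers of $A$ in $\cG$, and $J=N_A/Z_A$.

Let $\cD$ be the algebra of $\cG$-invariant algebraic differential operators on $G_\CC$, and $\cD_n$ the part of order at most $n$. It contains the right action of $U(\fg)^\fh$ and the left action of $U(\fg)^\fl$. Every $D\in\cD$ has the form $Df=\sum_j\phi_j\,(f\cdot p_j)$ with $\phi_j\in\CC[G_\CC]$ and $p_j\in U(\fg)$. Its radial part is $\Rad(D)=\sum_j\phi_j|_A\Rad(p_j)$. Since $D$ preserves locally spherical functions, Lemma~\ref{lem:germs} shows that $\Rad$ is an algebra homomorphism from $\cD$ to the $\End(W^\fm)$-valued differential operators on $A_\reg$.

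\begin{lemma}\label{lem:transport}
Suppose $\bg\in\cG$ maps $A$ onto a complexified Cartan subset $A'$. Then $\varphi\mapsto\bg\circ\varphi\circ\bg^{-1}$ intertwines the radial parts on $A$ and $A'$ of every $D\in\cD$.
\end{lemma}
\begin{proof}
The map $f\mapsto\bg\circ f\circ\bg^{-1}$ preserves locally spherical functions and commutes with $D$. Now apply Lemma~\ref{lem:germs}.
\end{proof}

\begin{proposition}\label{prop:independent}
For any two Cartan subsets of $G$, some $\bg\in\cG$ maps $A$ onto $A'$. Their radial parts therefore agree up to a complex affine change of variables and a constant change of basis.
\end{proposition}
\begin{proof}
The sets $\cG A_\reg$ and $\cG A'_\reg$ are constructible, and they are open in the classical topology by the proof of Lemma~\ref{lem:germs}. Each thus contains a Zariski-dense open subset of $G_\CC$, so $\bg x=x'$ for some regular $x\in A$ and $x'\in A'$. Then $\Ad(h)$ maps $\fs_x=\fc_\CC$ to $\fs_{x'}=\fc'_\CC$, and $\bg(\exp(\xi)x)=\exp(\Ad(h)\xi)x'$.
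\end{proof}

\subsection{The Affine Weyl Group}

The form $B$ is positive definite on $\fc_\RR=(\fc\cap\mathfrak p)\oplus i(\fc\cap\mathfrak k)$. The linear parts of the affine roots are real on $\fc_\RR$ and span it, and $a(0)\in i\RR$. So the walls are the complexifications of a locally finite family of real hyperplanes in $i\fc_\RR$.

For a wall $\Pi=a^{-1}(0)$, let $s_\Pi$ be the orthogonal reflection in $\Pi$ and let $d_\Pi=a/|\alpha|$, which is defined up to sign. We also put
\[
 \delta=\prod_{a\in\Phi/\pi i}(1-e^{2a})^{n_a},\qquad
 \kappa^0_\Pi=\frac14\sum_{a^{-1}(0)=\Pi}n_a.
\]
At regular points, $\delta$ is the product of the non-zero eigenvalues of $1-u_x$. It is therefore $N_A$-invariant by \eqref{eq:fixed}. It vanishes exactly on the walls, to order $4\kappa^0_\Pi$ on $\Pi$.

\begin{lemma}\label{lem:reflection}
For every wall $\Pi$ there is $\bg\in N_A$ with $\bg(\exp(X)t)=\exp(s_\Pi X)t$. In particular, the reflections permute the walls and preserve $\kappa^0$.
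\end{lemma}
\begin{proof}
Let $\Pi=a^{-1}(0)$ and pick $X_0\in\Pi$. Choose $E\in\fg_a$ with $B_\sigma(E,E)=1$, and put $P=P(E)$ and $Q=Q_a(E)$. At $x_0=\exp(X_0)t$ we have $\Ad(x_0)Q=P$, so $\bg=\exp(s(P,Q))$ fixes $x_0$ for every $s$.

For $\xi\in\fc_\CC$ we have $[P,\xi]=-\alpha(\xi)(E-\sigma E)$ and $(\ad P)^2\xi=-2\alpha(\xi)\alpha$. Hence for $s=\pi/(\sqrt2|\alpha|)$ the map $e^{s\ad P}$ fixes $\ker\alpha$ pointwise and negates $\alpha$. The claim follows from $\bg(\exp(\xi)x_0)=\exp(e^{s\ad P}\xi)x_0$.
\end{proof}

Let $\widetilde\cW$ be the group generated by the $s_\Pi$. Its linear part $\cW$ is finite and its translations form a lattice of full rank. By \cite[V.3.10 and VI.2.5]{bourbaki}, such a reflection group is the affine Weyl group of a reduced root system $R_0$. This means that for a suitable point $X_*$ the walls are
\[
 \Pi_{\beta,n}=\{X\mid\beta(X-X_*)=2\pi in\}\qquad(\beta\in R_0,\ n\in\ZZ),
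\]
and $\widetilde\cW=\cW\ltimes2\pi i\Lambda$, where $\Lambda$ is the coroot lattice. Inside hyperbolic functions we abbreviate $\beta(X-X_*)$ to $\beta$. We enlarge $R_0$ to the root system
\[
 R=R_0\cup\{\beta/2\mid\beta\in R_0,\ \beta(\Lambda)=2\ZZ\},
\]
and fix a positive chamber in $\fc_\RR$.

For a $\widetilde\cW$-invariant function $\kappa$ on the set of walls, define
\[
 \omega_\kappa=\sum_\Pi\kappa_\Pi\frac{\grad d_\Pi}{d_\Pi},\qquad
 U_\kappa=\sum_\Pi\frac{\kappa_\Pi(\kappa_\Pi-1)}{d_\Pi^2}.
\]
The first series is summed over the walls meeting a large ball around the origin, whose radius tends to infinity.

\begin{lemma}\label{lem:dictionary}
For $\beta\in R_0$ put $k_\beta=\kappa_{\Pi_{\beta,1}}$, and put $k_{\beta/2}=\kappa_{\Pi_{\beta,0}}-\kappa_{\Pi_{\beta,1}}$ if $\beta/2\in R$. Then $k$ is a multiplicity function on $R$. With $k=0$ outside $R$ we have
\[
 \omega_\kappa=\sum_{\beta\in R^+}\frac{k_\beta}{2}\coth(\beta/2)\,\beta,\qquad
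 U_\kappa=\sum_{\beta\in R^+}\frac{k_\beta(k_\beta+2k_{2\beta}-1)|\beta|^2}{4\sinh^2(\beta/2)}.
\]
Moreover, with $\rho(k)=\frac12\sum_{\beta\in R^+}k_\beta\beta$,
\begin{equation}\label{eq:ground}
 \dive\omega_\kappa+|\omega_\kappa|^2=U_\kappa+|\rho(k)|^2.
\end{equation}
\end{lemma}
\begin{proof}
The translations in $\widetilde\cW$ shift $n$ by the elements of $\beta(\Lambda)$, which is $\ZZ$ or $2\ZZ$. So $\kappa_{\Pi_{\beta,n}}$ depends only on the $\cW$-orbit of $\beta$ and the parity of $n$, and the parity matters only if $\beta/2\in R$. The two formulae now follow from
\begin{equation}\label{eq:partial}
 \sum_{n\in\ZZ}\frac1{y-2\pi in}=\frac12\coth\frac y2,\qquad
 \sum_{n\in\ZZ}\frac1{(y-2\pi in)^2}=\frac1{4\sinh^2(y/2)}
\end{equation}
and $(\kappa-\kappa')(\kappa+\kappa'-1)=\kappa(\kappa-1)-\kappa'(\kappa'-1)$.

The Heckman--Opdam Laplacian is $L(k)=\Delta+2\partial_{\omega_\kappa}$. Conjugating it by $\prod_{\beta\in R^+}\sinh(\beta/2)^{k_\beta}$ gives $\Delta-\dive\omega_\kappa-|\omega_\kappa|^2$. By \cite[Part~I, Theorem~2.1.1]{HS}, this conjugate equals $\Delta-U_\kappa-|\rho(k)|^2$, which is \eqref{eq:ground}.
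\end{proof}

\subsection{Matrix Case}

By \eqref{eq:partial} we have
\[
 \tfrac14\grad\log\delta=\tfrac14\sum_{a\in\Phi/\pi i}n_a\coth(a)\,\alpha=\omega_{\kappa^0}.
\]
Deep in the positive chamber this tends to $\rho=\frac12\sum_{a\in\Phi/\pi i,\ \alpha>0}n_a\alpha$. We pass to the Hamiltonian gauge
\[
 \sR(D)=\delta^{1/4}\circ\Rad(D)\circ\delta^{-1/4},\qquad\cH=\sR(\Omega).
\]
This amounts to the substitution $\partial_\xi\mapsto\partial_\xi-\langle\xi,\omega_{\kappa^0}\rangle$. It preserves algebraicity, $N_A$-equivariance, principal symbols and weights.

\begin{theorem}\label{thm:spin}
For every bimodule $W$, the operator $\cH$ is the spin Calogero--Sutherland Hamiltonian
\[
 \cH=\Delta-\sum_\Pi\frac{\Gamma_\Pi}{d_\Pi^2}+\Gamma_0,
\]
whose couplings are the endomorphisms of $W^\fm$ given by
\[
 \Gamma_\Pi=\kappa^0_\Pi(\kappa^0_\Pi-1)-\sum_{a^{-1}(0)=\Pi}\frac{S_a}{4|\alpha|^2},\qquad
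 \Gamma_0=\ell(\Omega_\fm)-|\rho|^2+\sum_{a\in\Phi\text{ constant}}\frac{S_a}{4a^2}.
\]
If $\bg\in N_A$ maps the image of $\Pi$ in $A$ to that of $\Pi'$, then $\Gamma_{\Pi'}=\bg\Gamma_\Pi\bg^{-1}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:casimir} and \eqref{eq:partial},
\[
 \Rad(\Omega)=\Delta+2\partial_{\omega_{\kappa^0}}+\ell(\Omega_\fm)+\sum_{a\in\Phi}\frac{S_a}{4a^2}.
\]
By \eqref{eq:ground}, the gauge transformation turns the first two terms into $\Delta-U_{\kappa^0}-|\rho|^2$. This gives the formula. The last claim follows from Lemma~\ref{lem:transport} by comparing double poles.
\end{proof}

\subsection{Scalar Case}

\begin{definition}
A \emph{scalar sector} is a one-dimensional subspace $W_0\subseteq W$ which equals $W^\fm$ or $W^{Z_A}$.
\end{definition}

Examples are the trivial bimodule and all pairs of characters of $\fh$ and $\fl$ that agree on $\fm$. Bimodules of higher dimension can have scalar sectors too, as in \cite{EFK,FP}.

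Fix a scalar sector $W_0$. It is preserved by $N_A$ and, by Lemma~\ref{lem:transport}, by all radial parts of elements of $\cD$. On $W_0$-valued functions these radial parts are thus scalar $J$-invariant operators, and the $\Gamma_\Pi$ are numbers invariant under $J$ and $\widetilde\cW$. Choose numbers $\kappa_\Pi$ with the same invariance such that
\begin{equation}\label{eq:kappa}
 \kappa_\Pi(\kappa_\Pi-1)=\Gamma_\Pi|_{W_0},
\end{equation}
for example $\kappa_\Pi=\frac12+\sqrt{\Gamma_\Pi+1/4}$ with a fixed choice of square roots. Let $k$ be the multiplicity function given by Lemma~\ref{lem:dictionary}.

We recall the hypergeometric operators \cite[Part~I, Theorem~1.3.12]{HS}, in the Hamiltonian gauge. For each $\psi\in S(\fc)^\cW$ there is a $\cW$-invariant operator $\cH_\psi(k)$ commuting with $\Delta-U_\kappa$. Its coefficients are polynomials in the functions $\coth(\beta/2)$ with $\beta\in R$, so it is $\widetilde\cW$-invariant. Its principal symbol is the top-degree part of $\psi$. Its constant term, meaning its limit deep in the positive chamber, is $\psi(\partial)$.

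Write the centraliser of $\fc$ in $\fg_\CC$ as an orthogonal sum $\fz=\fc_\CC\oplus\fz'$. Let $\mathfrak j$ be a Cartan subalgebra of $\fz'$, and let $\gamma$ be the Harish-Chandra isomorphism of $Z(U(\fg))$ for the Cartan subalgebra $\fc_\CC\oplus\mathfrak j$.

\begin{theorem}\label{thm:HO}
On a scalar sector we have $\cH=\Delta-U_\kappa+\Gamma_0$. If $D\in\cD$ commutes with $\Omega$, then $\sR(D)=\cH_\psi(k)$ for some $\psi\in S(\fc)^\cW$. This applies to all elements of $U(\fg)^\fh$ and $U(\fg)^\fl$. Moreover, there is $\nu\in\mathfrak j^*$ such that for all $z\in Z(U(\fg))$
\[
 \sR(z)=\cH_{\psi_z}(k),\qquad\psi_z(\lambda)=\gamma(z)(\lambda+\nu).
\]
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:spin} together with \eqref{eq:kappa}.

Deep in the positive chamber, the coefficients of $\sR(D)$ have convergent expansions in exponentials $e^\mu$. So its principal symbol is a series $\sum_\mu e^{\mu(X)}\varsigma_\mu(\eta)$ with polynomials $\varsigma_\mu$. The top-order part of $[\cH,\sR(D)]=0$ reads $\langle\eta,\mu\rangle\varsigma_\mu(\eta)=0$ for all $\mu$. Hence the symbol equals $\varsigma_0$, and it is $\cW$-invariant by Lemma~\ref{lem:reflection}. The difference $\sR(D)-\cH_{\varsigma_0}(k)$ has lower order. It is again $\widetilde\cW$-invariant, commutes with $\cH$, and has an expansion of the same kind. The second claim follows by induction on the order.

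It remains to compute the constant term of $\sR(z)$. Let $\mathfrak n$ be the sum of the $\fg_a$ with $\alpha>0$. The standard projection to the Levi subalgebra $\fz$ gives
\[
 z\in\sum_jq_jc_j+U(\fg)\mathfrak n,\qquad q_j\in Z(U(\fz')),\quad c_j\in S(\fc).
\]
If $\chi_\nu$ is the character of $Z(U(\fz'))$ with Harish-Chandra parameter $\nu$, then $\gamma(z)(\lambda+\nu)=\sum_j\chi_\nu(q_j)c_j(\lambda-\rho)$.

The coefficients of all operators $\sD_Y$ are power series in the $e^{-\alpha}$ with $\alpha>0$, and they have no constant term when $Y\in\mathfrak n$. By Theorem~\ref{thm:all}, the summand $U(\fg)\mathfrak n$ does not contribute to the constant term.

For $q\in U(\fz')$, the formula of Theorem~\ref{thm:all} only involves constant affine roots, so $\Rad(q)$ is a constant matrix. Its derivation uses the condition $f\cdot P=\ell(P)f$ only for $P\in\fh\cap\fz'$. That part of the condition is inherited by $f\cdot q'$ when $q'$ is central in $U(\fz')$. Hence $q\mapsto\Rad(q)$ is a representation of the commutative algebra $Z(U(\fz'))$ on $W^\fm$. The constant term of $\sR(z)$ on $W^\fm$ is therefore $\sum_jc_j(\partial-\rho)\Rad(q_j)$.

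Choose a complete flag of subrepresentations of $W^\fm$. Take its first member containing $W_0$, and let $\chi_\nu$ be the character on the quotient by the preceding member. The line $W_0$ maps isomorphically to this quotient. So the constant term acts on $W_0$ by $\sum_j\chi_\nu(q_j)c_j(\partial-\rho)$, as claimed.
\end{proof}

\section{The Algebra of All Radial Parts}\label{sec:algebra}

\subsection{Invariant Symbols}

The module $W$ plays no role in this subsection, so here we take $\cG=H_\CC\times L_\CC$. This group is reductive. Let $\mathcal O\subseteq\CC[A]^J$ be the image of $\CC[G_\CC]^\cG$ under restriction.

\begin{lemma}\label{lem:orbits}
Let $x\in A$ have stabiliser $\cS\le\cG$ with identity component $\cS_0$.
\begin{enumerate}
\item The orbit $\cG x$ is closed.
\item We have $\cG x\cap A=Jx$ and $\cS=\cS_0(\cS\cap N_A)$.
\item The ring $\CC[A]$ is a finite $\mathcal O$-module, and $J$ is finite.
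\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the set of $g\in G_\CC$ such that $u_g$ has the same characteristic polynomial as $u_x$ and is annihilated by the minimal polynomial of $u_x$. It is closed and $\cG$-stable. Since $u_x$ is semisimple, $\dim\fg_\CC^{u_g}$ is constant on it. By \eqref{eq:fixed}, this dimension equals $\dim(\fh\cap\fl_g)+\dim\fs_g$, while $\dim(\fh\cap\fl_g)-\dim\fs_g$ does not depend on $g$. So all orbits in the set have the same dimension, and hence all are closed.

(2) For $y\in A$, the pair $(\fg_\CC^{u_y},\fh\cap\fl_y)$ is a reductive symmetric pair, and $\fc_\CC$ is a Cartan subspace of $\fs_y$ by Proposition~\ref{prop:roots}(1). If $\bg x=y$, then $\Ad(h)\fc_\CC$ is another one. Any two Cartan subspaces are conjugate under the identity component of the stabiliser of $y$ \cite[Theorem~1]{KR}. After multiplying $\bg$ by an element of that group, we thus have $\Ad(h)\fc_\CC=\fc_\CC$, and then $\bg\in N_A$. This proves the first claim, and the case $y=x$ proves the second.

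(3) The coefficients of the characteristic polynomial of $u_g$ are invariant, so the functions $e^{2a}$ are integral over $\mathcal O$. The $2\alpha$ generate a subgroup of finite index in the character lattice of $\exp\fc_\CC$. Hence $\CC[A]$ is finite over $\mathcal O$. The group $J$ acts faithfully on $\CC[A]$ and fixes $\mathcal O$, so it is finite.
\end{proof}

We use the following result. It is stated in \cite{tevelev} for semisimple Lie algebras, and a centre only contributes factors with trivial action.

\begin{theorem}[\cite{tevelev}]\label{thm:tevelev}
Let $\fs$ be the $(-1)$-eigenspace of an involution of a complex reductive Lie algebra, and let $\cS_0$ be the connected group of the fixed subalgebra. Let $\mathfrak a\subseteq\fs$ be a Cartan subspace with little Weyl group $\cW_{\mathfrak a}$. Then restriction $\CC[\fs\oplus\fs]^{\cS_0}\to\CC[\mathfrak a\oplus\mathfrak a]^{\cW_{\mathfrak a}}$ is surjective.
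\end{theorem}

Let $\cG$ act on $S^n\fg$ through $\Ad(h)$. The invariants in $\CC[G_\CC]\otimes S^n\fg$ are the maps $F$ with $F(hgl^{-1})=\Ad(h)F(g)$.

\begin{proposition}\label{prop:symbols}
Restriction to $A$, followed by orthogonal projection to $S^n\fc$, is a surjection
\[
 (\CC[G_\CC]\otimes S^n\fg)^\cG\longrightarrow\mathcal M:=(\CC[A]\otimes S^n\fc)^J.
\]
\end{proposition}
\begin{proof}
Let $\mathcal M'$ be the image. Fix $\varsigma\in\mathcal M$, $x\in A$ and $m\ge1$. We first find an element of $\mathcal M'$ which agrees with $\varsigma$ to order $m$ at $x$.

The Taylor polynomial of degree $m$ of $\xi\mapsto\varsigma(\exp(\xi)x)$ is an $(\cS\cap N_A)$-invariant polynomial on $\fc_\CC\oplus\fc_\CC$, homogeneous of degree $n$ in the second variable. By Theorem~\ref{thm:tevelev} it extends to an $\cS_0$-invariant polynomial on $\fs_x\oplus\fs_x$ with the same homogeneity. We average the extension over $\cS/\cS_0$. By Lemma~\ref{lem:orbits}(2), this does not change its restriction. The result is an $\cS$-equivariant polynomial map $F_0\colon\fs_x\to S^n\fs_x\subseteq S^n\fg$.

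Let $I$ be the ideal of the closed orbit $\cG x$. By \eqref{eq:fixed}, the normal space of the orbit at $x$ is $\fs_x$. Thus $I^j/I^{j+1}$ is the space of sections of the homogeneous bundle with fibre $S^j\fs_x^*$. As $\cG$ is reductive, we obtain surjections
\[
 (I^j\otimes S^n\fg)^\cG\longrightarrow(I^j/I^{j+1}\otimes S^n\fg)^\cG\cong(S^j\fs_x^*\otimes S^n\fg)^\cS.
\]
They send $F$ to the term of degree $j$ in the Taylor series of $Y\mapsto F(\exp(Y)x)$ on $\fs_x$, whose lower terms vanish. For every invariant $F$ this Taylor series is $\cS$-equivariant. Correcting one degree at a time, we therefore find an invariant $F$ whose Taylor series agrees with $F_0$ up to degree $m$. Its image in $\mathcal M'$ agrees with $\varsigma$ to order $m$ at $x$, and by invariance at every point of $Jx$.

Now let $\mathfrak q$ be a maximal ideal of $\mathcal O$. Invariants separate closed orbits, so by Lemma~\ref{lem:orbits} the points of $A$ over $\mathfrak q$ form one orbit $Jx$. For large $m$, every function vanishing to order $m$ on $Jx$ lies in $\mathfrak q\CC[A]$. Averaging over $J$ shows that every element of $\mathcal M$ vanishing to that order lies in $\mathfrak q\mathcal M$. Hence $\mathcal M=\mathcal M'+\mathfrak q\mathcal M$ for every $\mathfrak q$. Since $\mathcal M$ is a finite $\mathcal O$-module and $\mathcal M'$ is a submodule, Nakayama's lemma gives $\mathcal M=\mathcal M'$.
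\end{proof}

\begin{corollary}\label{cor:symbols}
Every element of $\CC[T^*A]^J$ which is homogeneous of degree $n$ along the fibres is the symbol of order $n$ of $\sR(D)$ for some $D\in\cD_n$.
\end{corollary}
\begin{proof}
Lift the element to $F$ by Proposition~\ref{prop:symbols}. Put $(Df)(g)=(f\cdot\operatorname{sym}F(g))(g)$, where $\operatorname{sym}\colon S\fg\to U(\fg)$ is symmetrisation. The equivariance of $F$ makes $D$ invariant, and Corollary~\ref{cor:weight} gives the symbol.
\end{proof}

\subsection{The Cherednik Algebra}

We return to a scalar sector, with parameters $\kappa$ as in \eqref{eq:kappa}. The image $\bar\Pi$ of a wall in $A$ is a hypersurface $\{e^b=1\}$, where $b=b_{\bar\Pi}$ is an affine function whose linear part is a primitive character. There are finitely many such hypersurfaces. By Lemma~\ref{lem:reflection}, each is fixed pointwise by a reflection $s_{\bar\Pi}\in J$. Put
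\[
 \omega_{\bar\Pi}=\tfrac12\kappa_\Pi\coth(b/2)\grad b,
\]
so that $\omega_\kappa=\sum_{\bar\Pi}\omega_{\bar\Pi}$ by \eqref{eq:partial}. Let $\operatorname{Diff}(A_\reg)$ denote the algebraic differential operators on $A_\reg$.

\begin{definition}
The \emph{trigonometric Cherednik algebra} $\mathbb H_\kappa(A,J)$ is the subalgebra of $\operatorname{Diff}(A_\reg)\rtimes J$ generated by $\CC[A]$, $J$ and the Dunkl operators
\[
 T_\xi=\partial_\xi-\sum_{\bar\Pi}\langle\xi,\omega_{\bar\Pi}\rangle\,s_{\bar\Pi}\qquad(\xi\in\fc_\CC).
\]
Let $\mathbf e=|J|^{-1}\sum_{j\in J}j$. We regard the \emph{spherical subalgebra} $\cE=\mathbf e\,\mathbb H_\kappa(A,J)\,\mathbf e$ as a subalgebra of $\operatorname{Diff}(A_\reg)^J$ through its action on invariant functions. We write $\cE_n$ for the part of degree at most $n$ in the $T_\xi$.
\end{definition}

The automorphism $\partial_\xi\mapsto\partial_\xi+\langle\xi,\omega_\kappa\rangle$ turns the $T_\xi$ into the usual Dunkl--Opdam operators. It identifies $\mathbb H_\kappa(A,J)$ with Etingof's Cherednik algebra of the $J$-variety $A$ \cite[Section~2]{etingof}. The parameter is $-\kappa$ on the images of the walls and $0$ on any other reflection hypersurface. The PBW theorem proved there states that the principal symbol identifies $\operatorname{gr}\mathbb H_\kappa(A,J)$ with $\CC[T^*A]\rtimes J$. In particular, $\operatorname{gr}\cE=\CC[T^*A]^J$ is commutative.

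\begin{lemma}\label{lem:spherical}
The elements of $\cE_n$ have weight at most $n$. Moreover $\cH\in\cE_2$ and $[\cH,\cE_n]\subseteq\cE_{n+1}$.
\end{lemma}
\begin{proof}
The first claim holds because the $\omega_{\bar\Pi}$ have simple poles and $J$ permutes the $\bar\Pi$.

For a $J$-invariant function $\varphi$ we have $T_\xi\varphi=\langle\xi,v\rangle$, where $v=\grad\varphi-\varphi\,\omega_\kappa$ is a $J$-invariant vector field. The reflection $s_{\bar\Pi}$ negates the direction of $\omega_{\bar\Pi}$, so
\[
 \sum_jT_{\xi_j}^2\varphi=\dive v+\langle\omega_\kappa,v\rangle
 =\big(\Delta-\dive\omega_\kappa-|\omega_\kappa|^2\big)\varphi.
\]
By \eqref{eq:ground} and Theorem~\ref{thm:HO}, this operator differs from $\cH$ by a constant. So $\cH\in\cE_2$. The last claim follows because $\operatorname{gr}\cE$ is commutative.
\end{proof}

\subsection{The Image of the Radial Part Map}

A radial part can have lower order than the operator it comes from, and then Corollary~\ref{cor:weight} does not exclude poles in its principal symbol. The next lemma does.

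\begin{lemma}\label{lem:poles}
Let $\mathcal B_n\subseteq\operatorname{Diff}(A_\reg)$, for $n\ge0$, be spaces of operators of weight at most $n$ such that $[\cH,\mathcal B_n]\subseteq\mathcal B_{n+1}$. Then the principal symbol of every element of $\mathcal B_n$ is regular on $T^*A$.
\end{lemma}
\begin{proof}
Let $D\in\mathcal B_n$ have order $j$. Suppose that its symbol $\varsigma(X,\eta)$ has a pole of exact order $c\ge1$ along a wall $\Pi$. Near a generic point of $\Pi$ write $\varsigma=d^{-c}\varsigma_0+O(d^{-c+1})$, where $d=d_\Pi$ and $\varsigma_0\ne0$ is independent of $d$.

Since $\cH-\Delta$ has order zero, the operator $(\ad\cH)^mD$ has order at most $j+m$, and its symbol of that order is
\[
 (2\partial_\eta)^m\varsigma=(-2\langle\eta,\grad d\rangle)^m\,c(c+1)\cdots(c+m-1)\,d^{-c-m}\varsigma_0+O(d^{-c-m+1}).
\]
Here $\partial_\eta$ differentiates $X$ in the direction $\eta$. This symbol has a pole of exact order $c+m$. But $(\ad\cH)^mD\in\mathcal B_{n+m}$ has weight at most $n+m$, which forces $c+m\le n-j$. This is false for large $m$.
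\end{proof}

\begin{theorem}\label{thm:cherednik}
On every scalar sector, with $\kappa$ given by \eqref{eq:kappa}, we have
\[
 \sR(\cD)=\mathbf e\,\mathbb H_\kappa(A,J)\,\mathbf e.
\]
More precisely, $\sR(\cD_n)=\cE_n$ for every $n\ge0$.
\end{theorem}
\begin{proof}
Put $\mathcal B_n=\sR(\cD_n)+\cE_n$. Its elements are $J$-invariant. They have weight at most $n$ by Corollary~\ref{cor:weight} and Lemma~\ref{lem:spherical}. We have $[\cH,\mathcal B_n]\subseteq\mathcal B_{n+1}$, by $[\Omega,\cD_n]\subseteq\cD_{n+1}$ and Lemma~\ref{lem:spherical}.

Let $D\in\mathcal B_n$ have order $j\le n$. By Lemma~\ref{lem:poles}, its principal symbol lies in $\CC[T^*A]^J$. By Corollary~\ref{cor:symbols}, we can lower the order of $D$ by subtracting an element of $\sR(\cD_j)\subseteq\mathcal B_n$. Induction on $j$ gives $\mathcal B_n=\sR(\cD_n)$. By the PBW theorem, we can just as well lower the order by subtracting an element of $\cE_j$. Hence also $\mathcal B_n=\cE_n$.
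\end{proof}

\section{Conformal Defects of Different Dimensions}\label{sec:defects}

Let $\mathbb V=\RR^{d+2}$ carry a non-degenerate symmetric form of any signature, and let $G=SO(\mathbb V)_0$ with $B=\frac12\tr$. Two defects of dimensions $0\le p,q<d$ correspond to non-degenerate subspaces $\mathbb V_1,\mathbb V_2$ of dimensions $p+2$ and $q+2$. After moving them by $G$, we may assume that both are spanned by vectors of the standard orthonormal basis. Let $I_j$ be $-1$ on $\mathbb V_j$ and $+1$ on $\mathbb V_j^\perp$, and let $\sigma,\tau$ be conjugation by $I_1,I_2$. Put
\[
 N=\min(p+2,\,q+2,\,d-p,\,d-q),\qquad\mu_+=|d-2-p-q|,\qquad\mu_-=|p-q|,
\]
so that $2N+\mu_++\mu_-=d+2$.

\begin{proposition}\label{prop:defects}
For every Cartan subset there are orthonormal affine coordinates $y_1,\dots,y_N$ on $\fc_\CC$ in which the affine roots modulo $\pi i$ are
\[
 \pm y_j\pm y_m\ (j<m),\qquad\pm y_j,\qquad\pm y_j+\tfrac{\pi i}2,\qquad\tfrac{\pi i}2,
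\]
with multiplicities $1$, $\mu_+$, $\mu_-$ and $\mu_+\mu_-$ respectively.
\end{proposition}
\begin{proof}
Take $G_\CC=SO(\mathbb V_\CC)$. Then $u_g$ is conjugation by $O_g=gI_2g^{-1}I_1$. By counting dimensions, one of $\mathbb V_1\cap g\mathbb V_2$ and $\mathbb V_1^\perp\cap g\mathbb V_2^\perp$ has dimension at least $\mu_+$, and $O_g=1$ on it. Likewise one of $\mathbb V_1\cap g\mathbb V_2^\perp$ and $\mathbb V_1^\perp\cap g\mathbb V_2$ has dimension at least $\mu_-$, and $O_g=-1$ on it.

Consider the condition that the other $2N$ eigenvalues of $O_g$ be simple and different from $\pm1$. It is Zariski open and $\cG$-invariant, and it holds for two subspaces with generic principal angles. Since $\cG A_\reg$ is dense, it holds at some regular $x\in A$. The simple eigenvalues come in inverse pairs, whose eigenlines are exchanged by $I_1$.

It follows that $\fg_\CC^{u_x}=\mathfrak{so}(\mu_+)\oplus\mathfrak{so}(\mu_-)\oplus\CC^N$. Here $\sigma=1$ on the first two summands and $\sigma=-1$ on the last, which acts diagonally on the $2N$ eigenlines. So $\fc_\CC=\fs_x$ is the last summand. Because $O_{\exp(\xi)x}=e^{2\xi}O_x$, the eigenvalues of $O$ along $A$ are $1$, $-1$ and $e^{\pm2y_j}$, for orthonormal affine coordinates $y_j$. The list now follows from $\fg_\CC\cong\bigwedge^2\mathbb V_\CC$.
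\end{proof}

For defects with spin, Theorems~\ref{thm:lax} and~\ref{thm:casimir} give the Casimir equations of all orders in terms of these roots. For scalar defects we obtain the following.

\begin{corollary}
Let $W$ be trivial. In every signature and on every Cartan subset, $\Rad(\Omega)$ is the Heckman--Opdam Laplacian $L(k)$ of type $BC_N$ with
\[
 k_{2y_j}=\frac{\mu_+-\mu_-}{2},\qquad k_{2(y_j\pm y_m)}=\frac12,\qquad k_{4y_j}=\frac{\mu_-}{2}.
\]
The higher Casimir elements act as hypergeometric operators commuting with it.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:casimir} and Proposition~\ref{prop:defects} give
\[
 \Rad(\Omega)=\Delta+\sum_{j<m,\ \pm}\coth(y_j\pm y_m)(\partial_j\pm\partial_m)+\sum_j(\mu_+\coth y_j+\mu_-\tanh y_j)\partial_j.
\]
Now substitute $\tanh y=2\coth2y-\coth y$. The last claim is Theorem~\ref{thm:HO} with $\kappa=\kappa^0$.
\end{proof}

In Euclidean signature, the $BC_N$ Hamiltonian for two scalar defects was found in \cite{defect}, and the case $p=q$ was derived from Matsuki's decomposition in \cite[Section~7]{SI}.

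\section{Conclusion and Outlook}

We have obtained the radial parts of all orders, for two arbitrary involutions and on all Cartan subsets. For semisimple groups, the appearance of Calogero--Sutherland models is explained by the fact that the reflections in the walls are realised in $H_\CC\times L_\CC$. In scalar sectors, the algebra of radial parts is determined completely by $A$, $J$ and the couplings $\Gamma_\Pi$ of the quadratic Casimir element.

Three questions are not answered here.
\begin{itemize}
\item Outside scalar sectors, Theorem~\ref{thm:all} computes each radial part, but we have no description of the algebra they form. The proof of Theorem~\ref{thm:cherednik} would need a matrix-valued replacement for Tevelev's theorem.
\item We have not determined the kernel of $\sR$. In the linear case it is described in \cite{BLNS} when the spherical algebra is simple.
\item Proposition~\ref{prop:independent} identifies the equations on different Cartan subsets. It does not say which families of their solutions fit together to a smooth function or a distribution on $G$.
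\end{itemize}

\end{document}
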